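\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\uH}{\underline H}
\newcommand{\wG}{\widetilde G}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{maintheorem}[Theorem]{Main Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Coefficient Rings for Mystic Reflection Groups}
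\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazlov and Berenstein proved that a complex reflection group $G=G(m,p,n)$ with $m$ even and its mystic partner $\mu(G)$ have isomorphic group rings over $\Z[\frac{1+\ii}2]$. We determine all commutative rings over which the two group rings are isomorphic. We also prove that the negative braided Cherednik algebra of $\mu(G)$ is isomorphic to the rational Cherednik algebra of $G$ exactly when the group rings are isomorphic. In particular, this always happens over $\mathbb C$.
\end{abstract}

\keywords{complex reflection group; mystic reflection group; group ring; Cherednik algebra}
\subjclass[2020]{16S34; 20F55; 16S80}
\maketitle

\section{Introduction}

Fix $n\ge2$, an even $m\ge 2$ and a divisor $p$ of $m$. The reflection group $G=G(m,p,n)$ acts on the polynomial algebra $S(V)$ in variables $x_1,\ldots,x_n$, and its invariants form a polynomial algebra. If the variables are made to anticommute, giving an algebra $S_{\mathbf{-1}}(V)$, the role of $G$ passes to a \emph{mystic reflection group} $\mu(G)$. These groups were found independently by Bazlov and Berenstein~\cite{BB09} and by Kirkman, Kuzmanovich and Zhang~\cite{KKZ}.

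The groups $G$ and $\mu(G)$ are non-isomorphic precisely when $n$ is even and $\frac mp$ is odd \cite[Theorem~2.9]{BB14}. Nevertheless, the following holds.

\begin{Theorem}[{\cite[Main Theorem 2.8]{BB14}}]\label{thm:BB}
The group rings of $G$ and $\mu(G)$ over $\Z[\frac{1+\ii}{2}]=\Z[\frac12,\sqrt{-1}]$ are isomorphic.
\end{Theorem}

It is natural to ask whether $\frac12$ and $\sqrt{-1}$ are needed.

\begin{problem}\label{prob:group}
Find all commutative rings $R$ for which the $R$-algebras $RG$ and $R\mu(G)$ are isomorphic.
\end{problem}

These group rings sit inside the rational Cherednik algebra $H$ of $G$ \cite{EG} and the negative braided Cherednik algebra $\uH$ of $\mu(G)$ \cite{BB09}, respectively.

\begin{problem}\label{prob:cher}
Decide when Theorem~\ref{thm:BB} extends to an isomorphism between $\uH$ and $H$.
\end{problem}

Bazlov, Berenstein, Jones-Healey and McGaw \cite{BBJM} showed that $\uH$ is a cocycle twist of $H$. From this, Bazlov and Jones-Healey \cite{BJ} deduced that $\uH\cong H$ over $\mathbb C$ if $\frac mp$ is even, which is the case where $\mu(G)=G$. They also gave a rank two example in which the restricted versions of the two algebras are not isomorphic over $\mathbb Q$, and asked how twisting interacts with arithmetic. To our knowledge, these are the strongest earlier results on the two problems.

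In this paper we solve both problems, for all $m,p,n$ and all coefficient rings. When $G\not\cong\mu(G)$, the element $\frac12$ is always needed. The element $\sqrt{-1}$ is needed only if $m\equiv n\equiv 2\pmod 4$. Nothing beyond $\frac12$ is needed if $4\mid n$, and the remaining case is governed by a quaternion algebra.

\section{Main results}\label{sect:main}

Let $\C'\subseteq\C\subset\mathbb C^\times$ be the subgroups of orders $\frac mp$ and $m$. We write monomial matrices as $tw$, with $t$ diagonal and $w\in\mathbb S_n$. Throughout,
\[
G=\{tw\in\C^n\rtimes\mathbb S_n:\det t\in\C'\},\qquad
W=\mu(G)=\{tw\in\C^n\rtimes\mathbb S_n:\det(tw)\in\C'\}.
\]
If $n$ is odd or $\frac mp$ is even, then $G\cong W$ and every ring solves Problem~\ref{prob:group}.

To describe the other cases, write $m=2^am'$ with $m'$ odd, and let $\omega\in\C$ have order $2^a$. For a commutative ring $R$ put
\[
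R_a=R\otimes_\Z\Z[\omega+\omega^{-1}],
\]
so that $R_a=R$ if $a\le2$. Let $\HH(R)$ be the quaternion algebra over $R$, generated by two anticommuting square roots of $-1$. For even $n$ put
\[
N=\frac12\binom{n}{n/2}.
\]

\begin{maintheorem}\label{thm:main}
Let $n$ be even and $\frac mp$ be odd, and let $R$ be any commutative ring. The $R$-algebras $RG$ and $RW$ are isomorphic if and only if $2$ is invertible in $R$ and one of the following holds:
\begin{enumerate}
\item[(a)] $4\mid n$;
\item[(b)] $n\equiv2\pmod4$, $m\equiv 2\pmod 4$, and $-1$ is a square in $R$;
\item[(c)] $n\equiv2\pmod4$, $4\mid m$, and $M_N(\HH(R_a))\cong M_{2N}(R_a)$ as $R_a$-algebras.
\end{enumerate}
\end{maintheorem}

For example, if $4\mid n$, then the Weyl group of type $D_n$ and the rotation subgroup of the Weyl group of type $B_n$ have isomorphic group rings over $\Z[\frac12]$.

\begin{Remark}\label{rem:squares}
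Suppose that $2$ is invertible and $-1=\lambda^2+\eta^2$ in $R_a$. The matrices
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\lambda&\eta\\ \eta&-\lambda\end{smallmatrix}\right)$
anticommute and square to $-1$, so $\HH(R_a)\cong M_2(R_a)$ by Lemma~\ref{lem:general}(b). Hence the isomorphism in (c) exists over $\Z[\frac12,\sqrt{-1}]$, and equally over $\Z[\frac12,\sqrt{-2}]$ and $\Z[\frac12,\sqrt{-3}]$.
\end{Remark}

Over a field the criterion is elementary.

\begin{Corollary}\label{cor:fields}
Let $n$ be even and $\frac mp$ be odd, and let $K$ be a field.
\begin{enumerate}
\item[(a)] If $\operatorname{char}K=2$, then $KG$ and $KW$ are not Morita equivalent.
\item[(b)] If $\operatorname{char}K\ne2$ and $4\mid n$, then $KG\cong KW$.
\item[(c)] Let $\operatorname{char}K\ne2$ and $n\equiv2\pmod 4$. If $a=1$, then $KG\cong KW$ if and only if $-1$ is a square in $K$. If $a\ge2$, then $KG\cong KW$ if and only if $-1$ is a sum of two squares in $K(\zeta+\zeta^{-1})$, where $\zeta$ is a primitive $2^a$-th root of unity over $K$.
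\end{enumerate}
In particular, $\mathbb QG\cong\mathbb QW$ if and only if $4\mid n$.
\end{Corollary}

Over general rings, the number $N$ cannot be removed from Theorem~\ref{thm:main}(c).

\begin{Proposition}\label{prop:35}
Let $R=\Z[\frac12,\sqrt{-35}]$. Then $RG\cong RW$ for $G=G(4,4,6)$, but not for $G=G(4,4,2)$.
\end{Proposition}

We turn to Problem~\ref{prob:cher}, where $n$ and $\frac mp$ may have any parity. Let $\mathcal O$ be the subring of $\mathbb C$ generated by $\C$, and let $R$ be a commutative $\mathcal O[\frac12]$-algebra. Monomial matrices over $\C$ act on the free $R$-module $V$ with basis $x_1,\ldots,x_n$ and on $V^*$ with dual basis $y_1,\ldots,y_n$. We use the following matrices, each of which fixes the basis vectors not mentioned:
\[
t_i^{(\zeta)}\colon x_i\mapsto\zeta x_i,\qquad
s_{ij}^{(\epsilon)}\colon x_i\mapsto\epsilon^{-1}x_j,\ x_j\mapsto\epsilon x_i .
\]
Put $t_i=t_i^{(-1)}$, $s_i=s_{i,i+1}^{(1)}$ and $\sigma_{ij}^{(\epsilon)}=s_{ij}^{(\epsilon)}t_j$. Choose parameters $\kappa,c_1\in R$ and $c_\zeta\in R$ for $\zeta\in\C'\setminus\{1\}$.

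\begin{Definition}\label{def:cher}
The algebra $H$ is the quotient of $T(V\oplus V^*)\rtimes G$ by the ideal generated by the following elements, where $i\ne j$:
\begin{gather*}
x_ix_j-x_jx_i,\qquad y_iy_j-y_jy_i,\qquad
r_{ij}=y_ix_j-x_jy_i-c_1\sum_{\epsilon\in\C}\epsilon s_{ij}^{(\epsilon)},\\
r_{ii}=y_ix_i-x_iy_i-\kappa+c_1\sum_{l\ne i}\sum_{\epsilon\in\C}s_{il}^{(\epsilon)}+\sum_{\zeta\in\C'\setminus\{1\}}c_\zeta t_i^{(\zeta)}.
\end{gather*}
The algebra $\uH$ is the quotient of $T(V\oplus V^*)\rtimes W$ by the ideal generated by
\begin{gather*}
x_ix_j+x_jx_i,\qquad y_iy_j+y_jy_i,\qquad
\underline r_{ij}=y_ix_j+x_jy_i+c_1\sum_{\epsilon\in\C}\epsilon\sigma_{ij}^{(\epsilon)},\\
\underline r_{ii}=y_ix_i-x_iy_i-\kappa+c_1\sum_{l\ne i}\sum_{\epsilon\in\C}\sigma_{il}^{(\epsilon)}+\sum_{\zeta\in\C'\setminus\{1\}}c_\zeta t_i^{(\zeta)}.
\end{gather*}
\end{Definition}

For $R=\mathbb C$ and $\kappa=1$ these are the algebras $H_c(G)$ and $\uH_{-c}(\mu(G))$ of \cite{BBJM}. As there, all $s_{ij}^{(\epsilon)}$ share one parameter, which is a restriction only if $n=2$ and $p$ is even. Put $e_G=\sum_{g\in G}g$ and $e_W=\sum_{g\in W}g$.

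\begin{maintheorem}\label{thm:cher}
For every commutative $\mathcal O[\frac12]$-algebra $R$ and all values of the parameters, the following are equivalent:
\begin{enumerate}
\item[(i)] $\uH\cong H$ as $R$-algebras;
\item[(ii)] there is an $R$-algebra isomorphism $\uH\to H$ which maps $S_{\mathbf{-1}}(V)\rtimes W$ onto $S(V)\rtimes G$, $RW$ onto $RG$, and $e_W$ to $e_G$;
\item[(iii)] $RW\cong RG$ as $R$-algebras;
\item[(iv)] $\frac mp$ is even, or $n\not\equiv2\pmod4$, or $-1$ is a square in $R$.
\end{enumerate}
In particular, $\uH\cong H$ over $\mathbb C$ for all even $m$ and all $p$ and $n$.
\end{maintheorem}

\begin{Remark}
The isomorphism in (ii) is explicit. Its first ingredient is the automorphism $J_1$ of \cite{BB14}, combined with the Jordan--Wigner substitution. For even $\frac mp$ this is essentially the isomorphism of \cite{BJ}. For odd $\frac mp$ this map does not take values in $H$, and the new step is to correct it, chiefly by a conjugation.
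\end{Remark}

\section{Proofs of results from Section~\ref{sect:main}}

Let $D=\langle t_1,\ldots,t_n\rangle$ and $\wG=GD=WD$. If $\frac mp$ is even, then $\wG=G=W$. If $\frac mp$ is odd, then $G$ and $W$ are the kernels of the characters
\[
\gamma,\gamma'\colon\wG\to\{\pm1\},\qquad \gamma(tw)=(\det t)^{m/p},\qquad \gamma'(tw)=\gamma(tw)\det w .
\]
In this case, define involutions of $R\wG$ by $\delta(g)=\gamma(g)g$ and $\delta'(g)=\gamma'(g)g$. Both send $t_j$ to $-t_j$.

Suppose that $2$ is invertible in $R$. Then the fixed rings of $\delta$ and $\delta'$ are $RG$ and $RW$. For $I\subseteq[n]=\{1,\ldots,n\}$ put
\[
f_I=\prod_{j\in I}\frac{1-t_j}2\prod_{j\notin I}\frac{1+t_j}2 .
\]
These are orthogonal idempotents with sum $1$. One has $gf_Ig^{-1}=f_{w(I)}$ for $g=tw$, and $\delta(f_I)=\delta'(f_I)=f_{I^c}$, where $I^c$ is the complement of $I$.

\subsection*{Proof of Theorem~\ref{thm:main}}

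Let $n=2k$ and let $\frac mp$ be odd. We first dispose of characteristic $2$.

\begin{Lemma}\label{lem:char2}
If $K$ is a field of characteristic $2$, then $KG$ and $KW$ are not Morita equivalent.
\end{Lemma}

\begin{proof}
The complexity of a finitely generated module is the polynomial rate of growth of its minimal projective resolution. It is preserved by Morita equivalences. For a finite group $X$, the largest complexity of a $KX$-module equals the largest rank of an elementary abelian $2$-subgroup of $X$ \cite{Q71,AE}.

The elements $s_{2j-1}$ and $t_{2j-1}t_{2j}$, $1\le j\le k$, generate an elementary abelian subgroup of $G$ of rank $n$. On the other hand, $\det(W)\subseteq\C'$ has odd order, so every elementary abelian $2$-subgroup of $W$ lies in $\mathrm{SL}_n(\mathbb C)$. Such a subgroup is diagonalizable with entries $\pm1$, so its rank is at most $n-1$.
\end{proof}

If $2$ is not invertible in $R$, then $R$ has a residue field of characteristic $2$, and so $RG\not\cong RW$. From now on, $2$ is invertible in $R$. We decompose both group rings by Clifford theory.

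Let $I_0=\{1,\ldots,k\}$ and $f=f_{I_0}+f_{I_0^c}\in RG\cap RW$. Let $L\subset\wG$ be the stabilizer of $I_0$, and let $\tau\in\mathbb S_n$ exchange $j$ with $j+k$ for all $j\le k$. The idempotent $f$ commutes with $L$ and with $\tau$. Put
\[
B=fR[L\cap G],\qquad \alpha(b)=\tau b\tau\quad(b\in B).
\]
Define algebras $A_\pm=B\oplus B\tau_\pm$ by the rules $\tau_\pm b=\alpha(b)\tau_\pm$ and $\tau_\pm^2=\pm1$.

\begin{Proposition}\label{prop:structure}
There is an $R$-algebra $P$, finitely generated as an $R$-module, such that
\[
RG\cong P\times M_N(A_+),\qquad
RW\cong\begin{cases}P\times M_N(A_+),&k\text{ even},\\ P\times M_N(A_-),&k\text{ odd}.\end{cases}
\]
\end{Proposition}

\begin{proof}
Let $b_<$, $b_=$, $b_>$ be the sums of the $f_I$ with $|I|<k$, $|I|=k$, $|I|>k$, respectively. They are central in $R\wG$. Both $\delta$ and $\delta'$ fix $b_=$ and exchange the factors of $b_<R\wG\times b_>R\wG$. Hence
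\[
(1-b_=)RG\cong P\cong(1-b_=)RW,\qquad\text{where }P=b_<R\wG .
\]
The element $b_=$ is the sum of the $N$ orthogonal idempotents $f_I+f_{I^c}$ with $|I|=k$. Each of the groups $G$ and $W$ permutes these transitively by conjugation. Therefore
\[
b_=RG\cong M_N(fRGf),\qquad b_=RW\cong M_N(fRWf).
\]
Put $\tau'=\tau t_1^k$. It has determinant $1$, so it lies in $W$. Since $fgf=0$ for $g\notin L\cup L\tau$, we obtain
\[
fRGf=B\oplus B\tau\cong A_+,\qquad fRWf=B'\oplus B'\tau',\quad\text{where }B'=fR[L\cap W].
\]

We have $t_jf=t_1f$ for $j\le k$ and $t_jf=-t_1f$ for $j>k$. Thus $t_1f$ and $t_{k+1}f$ are central involutions of $fRL$. For $g\in L$, let $\ell_1(g),\ell_2(g)\in\Z/2$ be the parities of the permutations induced by $g$ on $I_0$ and on $I_0^c$. Both $\ell_1$ and $\ell_2$ are homomorphisms that vanish on $D$. So the formula
\[
\psi(gf)=g\,t_1^{\ell_1(g)}t_{k+1}^{\ell_2(g)}f
\]
defines an involutive automorphism of $fRL$. It maps $B$ onto $B'$, because
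$\gamma'\big(g\,t_1^{\ell_1(g)}t_{k+1}^{\ell_2(g)}\big)=\gamma(g)$.

Conjugation by $\tau$ exchanges $t_1$ with $t_{k+1}$ and $\ell_1$ with $\ell_2$, so it commutes with $\psi$. Conjugations by $\tau$ and by $\tau'$ agree on $fRL$, as $t_1f$ is central there. Hence
\[
\tau'\psi(b)=\psi(\alpha(b))\tau'\quad(b\in B),\qquad (\tau'f)^2=(t_{k+1}t_1)^kf=(-1)^kf .
\]
Thus $fRWf$ is isomorphic to $A_+$ for even $k$, and to $A_-$ for odd $k$.
\end{proof}

This proves the theorem when $4\mid n$. Assume from now on that $k$ is odd.

\begin{Lemma}\label{lem:A}\quad
\begin{enumerate}
\item[(a)] If $a=1$, there is an $R$-algebra homomorphism $A_+\to R$.
\item[(b)] If $a\ge2$, the fixed ring $B^\alpha$ is an $R_a$-algebra, there is an $R$-algebra homomorphism $B^\alpha\to R_a$, and
\[
A_+\cong M_2(R)\otimes_RB^\alpha,\qquad A_-\cong\HH(R)\otimes_RB^\alpha .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
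For $g=tw\in L\cap G$ with $t=\diag(\lambda_1,\ldots,\lambda_n)$, put $\chi(g)=(\lambda_1\cdots\lambda_k)^{m'}$. This is a character with values in $\langle\omega\rangle$. The odd number $\frac mp$ divides $m'$, so $(\det t)^{m'}=1$ and $\chi(\tau g\tau)=\chi(g)^{-1}$. Expanding the definition of $f$ gives
\[
f=2^{1-n}\sum_{d\in D\cap G}\chi(d)d,
\]
so $\chi(f)=1$. We obtain an $R$-algebra homomorphism $\chi\colon B\to R\otimes\Z[\omega]$ that intertwines $\alpha$ with complex conjugation.

If $a=1$, then $\chi\colon B\to R$ is $\alpha$-invariant, and it extends to $A_+$ by $\tau_+\mapsto1$. This proves (a).

Let $a\ge2$. Every $b\in B^\alpha$ equals $\frac12(b+\alpha(b))$, so $\chi(B^\alpha)\subseteq R_a$. Consider
\[
d_0=\diag(\omega,\ldots,\omega,\omega^{-1},\ldots,\omega^{-1})\in G,
\]
where each entry occurs $k$ times. It is central in $L$ and is inverted by $\tau$. Since $k$ is odd,
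\[
(d_0f)^{2^{a-1}}=t_1\cdots t_nf=(-1)^kf=-f .
\]
So $\omega\mapsto d_0f$ defines a homomorphism from $R\otimes\Z[\omega]$ to the centre of $B$ that intertwines complex conjugation with $\alpha$. This makes $B^\alpha$ an $R_a$-algebra.

The central element $\jj=(d_0f)^{2^{a-2}}$ of $B$ satisfies $\jj^2=-1$ and $\alpha(\jj)=-\jj$. Hence $B=B^\alpha\oplus B^\alpha\jj$, and $A_\pm$ is free over $B^\alpha$ with basis $1,\jj,\tau_\pm,\jj\tau_\pm$. These four elements commute with $B^\alpha$, and $\tau_\pm\jj=-\jj\tau_\pm$. Their $R$-span is $M_2(R)$ for the sign $+$ and $\HH(R)$ for the sign $-$.
\end{proof}

We can now prove the \emph{if} part. Under condition (b) of the theorem, let $\ii\in R$ satisfy $\ii^2=-1$. Then $\tau_-\mapsto\ii\tau_+$ defines an isomorphism $A_-\cong A_+$. Under condition (c),
\[
M_N(A_-)\cong M_N(\HH(R_a))\otimes_{R_a}B^\alpha\cong M_{2N}(R_a)\otimes_{R_a}B^\alpha\cong M_N(A_+).
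\]
In both cases, Proposition~\ref{prop:structure} gives $RG\cong RW$.

For the \emph{only if} part, suppose that $RG\cong RW$. The isomorphism and its inverse are defined over a finitely generated subring containing $\frac12$. Conditions (b) and (c) pass from such a subring to $R$, so we may assume that $R$ is noetherian. Proposition~\ref{prop:structure} and Lemma~\ref{lem:general}(a) then give $M_N(A_-)\cong M_N(A_+)$.

If $a=1$, Lemma~\ref{lem:A}(a) yields an $R$-algebra homomorphism $M_N(A_-)\to M_N(R)$. Its restriction to the subalgebra $M_N(R)$ is bijective by Lemma~\ref{lem:general}(b). The diagonal matrix $\tau_-\cdot1$ commutes with this subalgebra. So its image is an element of $R$, and its square is $-1$.

If $a\ge2$, Lemma~\ref{lem:A}(b) yields $R$-algebra homomorphisms
\[
M_N(\HH(R))\to M_N(A_-)\cong M_N(A_+)\cong M_{2N}(B^\alpha)\to M_{2N}(R_a).
\]
The $R_a$-linear extension of the composite is a homomorphism $M_N(\HH(R_a))\to M_{2N}(R_a)$. It is an isomorphism by Lemma~\ref{lem:general}(b). This completes the proof of Theorem~\ref{thm:main}. \qed

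\subsection*{Proof of Corollary~\ref{cor:fields}}

Part (a) is Lemma~\ref{lem:char2}. Part (b) and the case $a=1$ of (c) are contained in Theorem~\ref{thm:main}. Let $a\ge2$. Then $K_a$ is a product of copies of the field $K'=K(\zeta+\zeta^{-1})$. By Wedderburn's theorem, $M_N(\HH(K'))\cong M_{2N}(K')$ if and only if $\HH(K')$ is split. This happens exactly when $-1$ is a sum of two squares in $K'$. For $K=\mathbb Q$ the field $K'$ is real, which gives the last assertion. \qed

\subsection*{Proof of Proposition~\ref{prop:35}}

The field $\mathbb Q(\sqrt{-35})$ is borrowed from work on integral representations of the quaternion group \cite{CRW,S08}. It has class number $2$ and the prime $2$ is inert in it. So $R=R_2$ is a Dedekind domain of class number $2$.

Let $\Lambda=\HH(\Z[\frac12])$, with standard basis $1,\ii,\jj,\kk$. Embed $R$ in $\Lambda$ by $\sqrt{-35}\mapsto\ii+3\jj+5\kk$. Then $\Lambda$ is a projective right $R$-module of rank $2$, and left multiplication gives $\HH(R)\cong\End_R\Lambda$ by Lemma~\ref{lem:general}(b). For $n=6$ we have $N=10$. The module $\Lambda^{10}$ is free, so $M_{10}(\HH(R))\cong M_{20}(R)$.

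For $n=2$ we have $N=1$. The orthogonal complement $\Lambda'$ of $R$ in $\Lambda$ is an $R$-submodule, with $\Z[\frac12]$-basis $\ii-2\jj+\kk$, $2\ii+\jj-\kk$. Its norm form is $2(3X^2-XY+3Y^2)$. This is twice the non-principal form of discriminant $-35$, so $\Lambda'$ is not free. The index of $R\oplus\Lambda'$ in $\Lambda$ is $35$, and the only ideal of $R$ of index $35$ is the principal ideal $(\sqrt{-35})$. Hence the Steinitz class of $\Lambda$ is nontrivial. If $\End_R\Lambda$ were isomorphic to $M_2(R)$, we would have $\Lambda\cong\mathfrak a\oplus\mathfrak a$ for some ideal $\mathfrak a$, and this class would be trivial. Both assertions now follow from Theorem~\ref{thm:main}(c). \qed

\subsection*{Proof of Theorem~\ref{thm:cher}}

The ordered monomials $x^{\mathbf b}g\,y^{\mathbf b'}$ form $R$-bases of $H$ and $\uH$. Over $\mathbb C$, with $\kappa\ne0$, this is \cite[Theorem~1.3]{EG} and \cite[Theorem~0.2]{BB09}. The monomials span over any $R$, by the relations. They are independent over the polynomial ring in the parameters over $\mathcal O[\frac12]$, because that ring embeds in $\mathbb C$. The general case follows by base change.

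Clearly (ii) implies (i) and (iii). If (iv) fails, then $4\nmid m$, since otherwise $\sqrt{-1}\in\mathcal O$. So (iii) fails by Theorem~\ref{thm:main}. It remains to show that (iv) implies (ii) and that (i) implies (iv).

\medskip\noindent\emph{Proof that {\rm(iv)} implies {\rm(ii)}.}
Put $F=T(V\oplus V^*)\rtimes\wG$. Let $\mathcal I$ and $\underline{\mathcal I}$ be the ideals of $F$ generated by the two lists of elements in Definition~\ref{def:cher}.

For $w\in\mathbb S_n$ and $I\subseteq[n]$, let $\inv(w,I)$ be the number of pairs $i<j$ in $I$ with $w(i)>w(j)$. For $g=tw\in\wG$ put
\[
J(g)=g\sum_I(-1)^{\inv(w,I)}f_I .
\]
This is the map $J_1$ of \cite{BB14}. Since $\inv(w'w,I)\equiv\inv(w',w(I))+\inv(w,I)\pmod 2$, it is an involutive automorphism of $R\wG$. It fixes all diagonal matrices, and
\[
J(s_i)=s_iQ_i,\qquad Q_i=\tfrac12(1+t_i+t_{i+1}-t_it_{i+1}).
\]
The element $e_G$ is unchanged when multiplied by $f_\varnothing+f_{[n]}$, and so is $e_W$. The signs attached to $\varnothing$ and $[n]$ are $1$ and $\det w$. Multiplying the elements of $G$ with $\det w=-1$ by $t_1$ gives a bijection $G\to W$. Hence $J(e_G)=e_W$, as in \cite{BB14}.

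\begin{Lemma}\label{lem:JW}
Put $u_j=t_1\cdots t_{j-1}$. The map $J$ extends to an involutive automorphism of $F$ with $J(x_j)=x_ju_j$ and $J(y_j)=y_ju_j$. Moreover, $J(\underline{\mathcal I})=\mathcal I$.
\end{Lemma}

\begin{proof}
We must check that $J(g)J(x_j)J(g)^{-1}=J(g(x_j))$, and likewise for $y_j$. The group $\wG$ is generated by its diagonal elements and the $s_i$. For diagonal $g$ the identity is clear. For $g=s_i$ it follows from
\[
Q_ix_iQ_i=x_it_{i+1},\qquad Q_ix_{i+1}Q_i=x_{i+1}t_i,\qquad Q_ix_jQ_i=x_j\quad(j\ne i,i+1),
\]
and the same formulas hold for the $y_j$. The extension is involutive because $u_j^2=1$.

For $i<j$, the element $u_j$ anticommutes with $x_i$, while $u_i$ commutes with $x_j$. So
\[
J(x_ix_j+x_jx_i)=(x_ix_j-x_jx_i)u_iu_j,
\]
and the same holds for the $y_j$.

Next, $s_{ij}^{(\epsilon)}t_it_j=s_{ij}^{(-\epsilon)}$. Thus $\Sigma=\sum_\epsilon\epsilon s_{12}^{(\epsilon)}$ satisfies $\Sigma t_1t_2=-\Sigma$, which gives $\Sigma Q_1=\Sigma$. Therefore
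\[
J\Big(\sum_\epsilon\epsilon\sigma_{12}^{(\epsilon)}\Big)=\Sigma t_2Q_1=-\Sigma t_1,\qquad
J(y_1x_2+x_2y_1)=(y_1x_2-x_2y_1)t_1 .
\]
That is, $J(\underline r_{12})=r_{12}t_1$.

Similarly, $\Sigma'=\sum_\epsilon s_{il}^{(\epsilon)}$ satisfies $\Sigma't_it_l=\Sigma'$. So $\Sigma'f_I=0$ unless $I$ contains both or neither of $i,l$. For such $I$ and for the transposition $w=(i\,l)$ one has $(-1)^{\inv(w,I)}f_I=t_lf_I$. Hence $J(\sum_\epsilon\sigma_{il}^{(\epsilon)})=\Sigma'$, and $J(\underline r_{ii})=r_{ii}$.

Finally, the $r_{ij}$ with $i\ne j$ are conjugate to each other under $\mathbb S_n$, and so are the $\underline r_{ij}$. Thus $J(\underline{\mathcal I})=\mathcal I$.
\end{proof}

If $\frac mp$ is even, then $F/\underline{\mathcal I}=\uH$ and $F/\mathcal I=H$, and $J$ gives (ii).

Let $\frac mp$ be odd. Extend $\delta$ and $\delta'$ to $F$ so that they fix all $x_j$ and $y_j$. Their fixed rings are $F_G=T(V\oplus V^*)\rtimes G$ and $F_W=T(V\oplus V^*)\rtimes W$. We have $F=F_G\oplus F_Gt_1=F_W\oplus F_Wt_1$, and conjugation by $t_1$ multiplies each element listed in Definition~\ref{def:cher} by a sign. It follows that
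\begin{equation}\label{eq:fixed}
H=F_G/(\mathcal I\cap F_G),\qquad \uH=F_W/(\underline{\mathcal I}\cap F_W).
\end{equation}
We shall modify $J$ so that it maps $F_W$ onto $F_G$. Write $\Ad(h)$ for conjugation by $h$.

\begin{Lemma}\label{lem:delta}
Let $v$ be the product of the $t_j$ with $j$ even. Then $\delta J=\Ad(v)J\delta'$.
\end{Lemma}

\begin{proof}
Both sides send $x_j$ to $(-1)^{j-1}x_ju_j$ and $y_j$ to $(-1)^{j-1}y_ju_j$. They agree on diagonal matrices, where $\gamma=\gamma'$. The left side sends $s_i$ to $s_i\delta(Q_i)=-s_it_it_{i+1}Q_i$. The right side gives the same result, since $\delta'(s_i)=-s_i$ and $vs_iv=s_it_it_{i+1}$.
\end{proof}

In each case allowed by (iv), we choose an automorphism $J'$ of $F$, an element $v'\in D$ and a unit $h\in RD$ such that
\begin{equation}\label{eq:h}
\delta J'=\Ad(v')J'\delta',\qquad \delta(h)\in R^\times hv'.
\end{equation}
\begin{itemize}
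\item Let $n\equiv0$ or $1\pmod4$. Take $J'=J$ and $v'=v$, so that $\delta(v')=v'$. Put
\[
h=\tfrac12(1+t_1)+\tfrac12(1-t_1)v'.
\]
Then $h^2=1$ and $\delta(h)=hv'$.

\item Let $n\equiv3\pmod4$. The element $z=t_1\cdots t_n$ is central in $\wG$ and anticommutes with all $x_j$ and $y_j$. Define an involutive automorphism $\theta$ of $F$ by $\theta(x_j)=x_jz$, $\theta(y_j)=zy_j$ and $\theta(g)=g$. It multiplies each generator of $\mathcal I$ by a sign. Since $\delta(z)=-z$, we have $\delta\theta=\Ad(z)\theta\delta$. Take $J'=\theta J$ and $v'=zv$. Then $\delta(v')=v'$, and we define $h$ by the same formula as before.

\item Let $n\equiv2\pmod4$, and let $\ii\in R$ satisfy $\ii^2=-1$. Take $J'=J$ and $v'=v$, so that $\delta(v)=-v$. Put $h=1+\ii v$. It is a unit because $h(1-\ii v)=2$, and $\delta(h)=1-\ii v=-\ii hv$.
\end{itemize}

Put $\Theta=\Ad(h)J'$. By \eqref{eq:h},
\[
\delta\Theta=\Ad(hv')\Ad(v')J'\delta'=\Theta\delta'.
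\]
So $\Theta(F_W)=F_G$. Also $\Theta(\underline{\mathcal I})=\mathcal I$, so by \eqref{eq:fixed} the map $\Theta$ induces an isomorphism $\uH\to H$. It maps each of $R\wG$ and $T(V)\rtimes\wG$ onto itself, and hence matches their fixed subrings. Finally, $e_G$ is central in $R\wG$, so $\Theta(e_W)=he_Gh^{-1}=e_G$. This proves (ii).

\medskip\noindent\emph{Proof that {\rm(i)} implies {\rm(iv)}.}
Suppose that $\Phi\colon\uH\to H$ is an isomorphism and that (iv) fails. Then $\frac mp$ is odd, $m\equiv n\equiv2\pmod4$, and $-1$ is not a square in $R$.

Both $\Phi$ and $\Phi^{-1}$ are determined by the images of finitely many generators. So we may replace $R$ by a finitely generated subalgebra containing the parameters. Passing to a suitable direct factor, we may assume that $R$ is noetherian with connected spectrum. Then $S=R[\ii]/(\ii^2+1)$ also has connected spectrum. Indeed, otherwise $S$ would be a product of two $R$-algebras of rank one, and $R$ would contain a square root of $-1$.

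In the notation of Proposition~\ref{prop:structure}, $(\tau'f)^2=-f$. So
\[
\varepsilon_\pm=\tfrac12(f\pm\ii\tau'f)\in SW
\]
are idempotents. They are exchanged by the automorphism $\ii\mapsto-\ii$ of $S$. Fix a homomorphism $\xi\colon S\to K$ to an algebraically closed field, and let $\bar\xi$ be its composite with this automorphism. We use the Grothendieck groups $K_0'$ and the functionals $d_{\varepsilon,\xi}$ defined in the Appendix. Put
\[
\nu=d_{\varepsilon_+,\xi}-d_{\varepsilon_-,\xi}=d_{\varepsilon_+,\xi}-d_{\varepsilon_+,\bar\xi}\colon\ K_0'(\uH_K)\to\Z .
\]
By Lemma~\ref{lem:constant}, $\nu$ vanishes on $[K\otimes_RM]$ for every finitely generated $\uH$-module $M$ that is flat over $R$.

We claim that such classes generate $K_0'(\uH_K)$. By Benard's theorem \cite{Be}, every complex representation of $G$ is realizable over $\mathbb Q(\C)$. The decomposition map of a finite group is surjective \cite[Theorem~33]{S77}. Hence $K_0'(KG)$ is generated by the classes $[K\otimes_{\mathcal O}U]$, where $U$ runs over the $\mathcal OG$-lattices. The $H$-modules $H\otimes_{RG}(R\otimes_{\mathcal O}U)$ are finitely generated and $R$-flat. By \eqref{eq:quillen}, their fibres generate $K_0'(H_K)$. Transporting them along $\Phi$ proves the claim. Thus $\nu=0$.

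However, $A_-\cong A_+$ over $K$. By Lemma~\ref{lem:A}(a), there is then a homomorphism $fKWf\to K$. It gives an $N$-dimensional module $U_0$ over $b_=KW\cong M_N(fKWf)$ with $\dim fU_0=1$. Exactly one of $\varepsilon_\pm U_0$ is non-zero, so $\nu([\uH_K\otimes_{KW}U_0])=\pm1$. This contradiction completes the proof of Theorem~\ref{thm:cher}. \qed

\section{Appendix}

This section contains the general facts used above. The first two are standard.

\begin{Lemma}\label{lem:general}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[(a)] Suppose that $R$ is noetherian and that $P$, $Y$, $Y'$ are $R$-algebras, finitely generated as $R$-modules. If $P\times Y\cong P\times Y'$, then $Y\cong Y'$.
\item[(b)] An $R$-algebra homomorphism between Azumaya $R$-algebras of the same constant rank is an isomorphism. This applies to $M_l(R)$, to $\End_R\Lambda$ for a projective module $\Lambda$ of finite positive rank, and to $M_l(\HH(R))$ if $2$ is invertible.
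\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Each of the algebras is noetherian, so it is uniquely a finite product of indecomposable $R$-algebras. Compare the multiplicities of the isomorphism types of the factors.

(b) Modulo any maximal ideal of $R$, the map is a homomorphism between simple algebras of equal dimension, so it is bijective. By Nakayama's lemma the map is surjective. A surjection between projective modules of equal finite rank is bijective.
\end{proof}

For a noetherian ring $\mathcal A$, let $K_0'(\mathcal A)$ be the Grothendieck group of finitely generated left $\mathcal A$-modules. The following result has been applied to Cherednik algebras before; see, for example, \cite{E}.

\begin{Theorem}[Quillen {\cite[\S6, Theorem 7]{Q73}}]
Let $\mathcal A$ be a ring with an exhaustive filtration $\mathcal A_0\subseteq\mathcal A_1\subseteq\cdots$. Suppose that $\gr\mathcal A$ is noetherian and flat as a right $\mathcal A_0$-module, and that $\mathcal A_0$ has finite Tor-dimension as a right $\gr\mathcal A$-module. Then induction gives an isomorphism $K_0'(\mathcal A_0)\to K_0'(\mathcal A)$.
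\end{Theorem}

Let $(\mathcal A,X)$ be either $(H,G)$ or $(\uH,W)$. Let $O$ be an $R$-algebra which is a field or a discrete valuation ring. Filter $\mathcal A_O=O\otimes_R\mathcal A$ by total degree in the $x_j$ and $y_j$. The associated graded ring is the skew group ring of $X$ over a skew polynomial ring in $2n$ variables that commute up to sign. It is noetherian and free over $OX$, and the Koszul complex is a finite free resolution of $OX$ over it. Hence
\begin{equation}\label{eq:quillen}
K_0'(OX)\xrightarrow{\ \sim\ }K_0'(\mathcal A_O),\qquad [U]\mapsto[\mathcal A_O\otimes_{OX}U].
\end{equation}

Let $S$ be a commutative $R$-algebra, $\varepsilon\in SX$ an idempotent, and $\xi\colon S\to K$ a homomorphism to a field. By \eqref{eq:quillen}, there is a unique homomorphism
\[
d_{\varepsilon,\xi}\colon K_0'(\mathcal A_K)\to\Z,\qquad [\mathcal A_K\otimes_{KX}U]\mapsto\dim_K\xi(\varepsilon)U .
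\]

\begin{Lemma}\label{lem:constant}
Suppose that $S$ is noetherian with connected spectrum. Let $M$ be a finitely generated $\mathcal A$-module which is flat over $R$. Then $d_{\varepsilon,\xi}([K\otimes_RM])$ does not depend on $\xi$.
\end{Lemma}

\begin{proof}
The isomorphism \eqref{eq:quillen} commutes with field extensions, so this number depends only on the prime ideal $\ker\xi$. Any two primes of $S$ are joined by a finite chain in which consecutive primes are comparable. It therefore suffices to compare primes $\mathfrak p\subsetneq\mathfrak q$. There is a homomorphism from $S$ to a discrete valuation ring $O$ under which the zero ideal and the maximal ideal $(\pi)$ pull back to $\mathfrak p$ and $\mathfrak q$ \cite[\S7.1]{EGA}. Let $K_1$ and $K_2$ be the fraction field and the residue field of $O$.

Every finitely generated $OX$-module has a two-term resolution by finitely generated $O$-free $OX$-modules. So by \eqref{eq:quillen} we can write
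\[
[O\otimes_RM]=\sum_jn_j[\mathcal A_O\otimes_{OX}U_j],
\]
with $n_j\in\Z$ and each $U_j$ free of finite rank over $O$. Apply the homomorphisms $K_0'(\mathcal A_O)\to K_0'(\mathcal A_{K_l})$, $l=1,2$, given by
\[
[Y]\mapsto[K_1\otimes_OY],\qquad [Y]\mapsto[Y/\pi Y]-[\ker(\pi\colon Y\to Y)].
\]
All the modules in the sum are $O$-flat, as is $O\otimes_RM$. So for $l=1,2$,
\[
[K_l\otimes_RM]=\sum_jn_j\big[\mathcal A_{K_l}\otimes_{K_lX}(K_l\otimes_OU_j)\big].
\]
Since $\varepsilon U_j$ is a direct summand of $U_j$ over $O$, the value at both $\mathfrak p$ and $\mathfrak q$ is $\sum_jn_j\operatorname{rank}_O\varepsilon U_j$.
\end{proof}

\end{document}
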